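# A direct proof of the Lai–Zhang theorem on completely distributive enriched categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Zhang characterized, by seven equivalent conditions, the continuous t-norms for which every completely distributive $[0,1]$-category is continuous. We give a short direct proof of the whole theorem. We write down the reflection of weights onto forward Cauchy weights and verify it in one computation, using one identity about nets of real numbers. No structure theory of forward Cauchy weights or of continuous categories is needed. The same argument gives a criterion for every continuous integral commutative quantale.

## 1. The theorem and what is new

Let $\&$ be a continuous t-norm with implication $\to$. "Category" means category enriched in $([0,1],\&,1)$, and $V$ is the category $[0,1]$ with $V(p,q)=p\to q$. We write $\mathcal PA$ for the category of weights of $A$ and $\mathcal CA$ for that of forward Cauchy weights. Section 2 recalls the definitions.

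**Theorem 1** (Lai and Zhang [8, Theorem 6.4]). *The following are equivalent.*

1. *Every completely distributive category is continuous.*
2. *$V$ is continuous.*
3. *Every summand $[a,b]$ of $\&$ with $a>0$ is isomorphic to the product t-norm.*
4. *The map $\to\colon[0,1]^2\to[0,1]$ is continuous at every point off the diagonal.*
5. *For each $p\in(0,1]$, the map $p\to-$ is Scott continuous on $[0,p)$. That is, it preserves the supremum of every nonempty set $D$ with $\sup D<p$.*
6. *For every complete category $A$, the inclusion $\mathcal CA\to\mathcal PA$ has a left adjoint.*
7. *The copresheaf monad $\mathcal P^\dagger$ distributes over $\mathcal C$.*

### Previous work

The proof in [8] rests on the following intermediate results:

- an adjunction between $\mathcal CA$ and the order ideals of a complete $A$;
- closure of $\mathcal CA$ under directed joins and under arbitrary meets, the latter by the directed distributive law;
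- a characterization of continuous complete categories by the way-below relation of the underlying lattice;
- closure of $\mathcal CA$ under cotensors, followed by the enriched adjoint functor theorem;
- a theorem on arbitrary saturated classes of weights, proved through a five-way equivalence and a retract argument.

The theory is presented again in Zhang's notes [13]. Conditions (3)–(5) reappear as "condition (S)" in the work of Lai, D. Zhang and G. Zhang on filter monads [9]. The recent application by Kou and Xie [6] also uses the adjunction with order ideals. I know of no earlier proof of Theorem 1 that avoids this structure theory.

### What is new

Our proof uses none of the five items above. Its main step is an explicit formula for the left adjoint in (6):

> $L\varphi$ is the weight of the increasing net of finite joins of the tensors $r\otimes x$ with $r<\varphi(x)$.

Once this is written down, the adjunction reduces to the identity
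$$\inf_{r<p}\ \liminf_\lambda\,(r\to q_\lambda)=p\to\liminf_\lambda q_\lambda .$$
This identity also explains why discontinuities on the diagonal are harmless. They affect only one value of $r$, which can be omitted from the infimum.

A second shortcut gives (7)⇒(2) at once: the supremum map of $V$ is representable, so tensors supply its left adjoint. We also prove (3)⇒(4) in full, which [8] leaves as routine. Section 5 extends the result beyond t-norms and is not needed for Theorem 1.

Three ideas are retained from [8]: composing adjoints in (6)⇒(1), the test weight in (2)⇒(3), and reading (7) through Beck's theorem. The formula for $L$ imitates the ideal generated by a subset of a lattice. Its generators correspond to the criterion in [9] that a semifilter $\mathfrak F$ is conical when $r\ll\mathfrak F(\lambda)$ implies $\mathfrak F(r\to\lambda)=1$. That criterion is not used below.

## 2. Definitions and background

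### T-norms

A continuous t-norm is a continuous, monotone, commutative and associative operation on $[0,1]$ with unit $1$. Its implication is defined by
$$p\mathbin{\&}r\le q\iff r\le p\to q.$$
Thus $1\to q=q$, and $p\to q=1$ exactly when $p\le q$. Also $(p\mathbin{\&}r)\to q=p\to(r\to q)$. The implication preserves infima in its second argument and turns suprema in its first argument into infima.

We use the classical structure theorem [4, 10], which is needed to state (3).

- If $e$ is idempotent, then $e\mathbin{\&}r=\min(e,r)$ for all $r$.
- Every non-idempotent $c$ lies strictly between idempotents $a<b$ for which some increasing homeomorphism $h\colon[a,b]\to[0,1]$ carries $\&$ to the product t-norm $uv$ or to the Łukasiewicz t-norm $\max(0,u+v-1)$.

These intervals $[a,b]$ are the *summands* of $\&$.

If $e$ is idempotent and $q<e$, the first item gives $e\to q=q$. Hence $p\to q=p\to(e\to q)=(p\mathbin{\&}e)\to q$. So, for such $e$ and $q$,
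$$p\to q=\min(p,e)\to q,\qquad\text{and in particular}\quad p\to q=q\ \text{ if } e\le p. \tag{2.1}$$

### Categories and weights

A *category* is a set $A$ with numbers $A(x,y)\in[0,1]$ such that $A(x,x)=1$ and $A(y,z)\mathbin{\&}A(x,y)\le A(x,z)$. It is *separated* if $A(x,y)=A(y,x)=1$ implies $x=y$. A *functor* $f\colon A\to B$ satisfies $A(x,y)\le B(fx,fy)$. An *adjunction* $f\dashv g$ is a pair of maps with $B(fx,y)=A(x,gy)$. Such maps are automatically functors.

A *weight* of $A$ is a map $\varphi\colon A\to[0,1]$ with $\varphi(y)\mathbin{\&}A(x,y)\le\varphi(x)$. The weights form a separated category $\mathcal PA$ with
$$\mathcal PA(\varphi,\psi)=\inf_x\,(\varphi(x)\to\psi(x)).$$
Put $\mathsf yx=A(-,x)$. Directly from the definitions,
$$\mathcal PA(\mathsf yx,\psi)=\psi(x),\qquad 
\mathcal PA\Big(\sup_i\, r_i\mathbin{\&}\varphi_i,\ \psi\Big)=\inf_i\,\big(r_i\to\mathcal PA(\varphi_i,\psi)\big). \tag{2.2}$$

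A *supremum* of $\varphi$ is an element $\sup_A\varphi$ with $A(\sup_A\varphi,z)=\mathcal PA(\varphi,\mathsf yz)$ for all $z$. A category is *complete* exactly when every weight has a supremum, since completeness and cocompleteness coincide [11, Proposition 5.10].

Equivalently, for every family of pairs $(r_i,x_i)\in[0,1]\times A$ there is an element, written $\bigvee_i r_i\otimes x_i$, such that
$$A\Big(\bigvee_i r_i\otimes x_i,\ z\Big)=\inf_i\,\big(r_i\to A(x_i,z)\big)\qquad\text{for all } z. \tag{2.3}$$
Indeed, such an element is a supremum of the weight $\sup_i r_i\mathbin{\&}\mathsf yx_i$. Conversely, the family $(\varphi(x),x)_{x\in A}$ yields a supremum of $\varphi$. By (2.2), $\mathcal PA$ is always complete.

### Continuity

Write $\liminf_\lambda q_\lambda=\sup_\lambda\inf_{\mu\ge\lambda}q_\mu$. A net $(x_\lambda)$ in $A$ is *forward Cauchy* if
$$\sup_\lambda\ \inf_{\lambda\le\mu\le\nu}A(x_\mu,x_\nu)=1.$$
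Its weight is $\liminf_\lambda A(-,x_\lambda)$. These weights form the full subcategory $\mathcal CA$ of $\mathcal PA$.

Call a net *increasing* if $A(x_\lambda,x_\mu)=1$ whenever $\lambda\le\mu$. An increasing net is forward Cauchy, and its weight is $\sup_\lambda\mathsf yx_\lambda$. In particular $\mathsf yx\in\mathcal CA$.

A separated category $A$ is *completely distributive* if there are adjunctions $t\dashv\sup_A\dashv\mathsf y\colon A\to\mathcal PA$. It is *continuous* if there are adjunctions $t\dashv\sup_A\dashv\mathsf y\colon A\to\mathcal CA$.

### The meaning of (7)

The following three standard facts hold for every continuous t-norm. They are used only for condition (7).

- $\mathcal C$ is a submonad of the presheaf monad [7, Theorem 6.5], as the statement of (7) presupposes. It acts on a functor $f$ by $\mathcal Cf(\varphi)=\sup_x\varphi(x)\mathbin{\&}\mathsf y(fx)$. Its unit is $\mathsf y$, and its multiplication is $m(\Phi)(x)=\Phi(\mathsf yx)$.
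- The algebras of the copresheaf monad $\mathcal P^\dagger A=(\mathcal P(A^{\rm op}))^{\rm op}$ and their homomorphisms form the subcategory $\mathbf{Inf}$ of separated complete categories and right adjoints. This is dual to the usual description of $\mathcal P$-algebras; see [5, 12, 13].
- For monads $S$ and $T$ on an ordinary category, distributive laws $ST\to TS$ correspond to liftings of the monad $T$ to the $S$-algebras (Beck [1]; see also [3, II.3.8]).

Thus (7) says that **the monad $\mathcal C$ restricts to a monad on $\mathbf{Inf}$**.

## 3. The main step: (5)⇒(6)

**Lemma 2.** *Assume (5). For every $p\in[0,1]$ and every net $(q_\lambda)$ in $[0,1]$,*
$$\inf_{0\le r<p}\ \liminf_\lambda\,(r\to q_\lambda)=p\to\liminf_\lambda q_\lambda. \tag{3.1}$$

*Proof.* Put $s_\lambda=\inf_{\mu\ge\lambda}q_\mu$ and $q=\sup_\lambda s_\lambda$. For $r\ne q$,
$$\liminf_\lambda\,(r\to q_\lambda)=\sup_\lambda\,(r\to s_\lambda)=r\to q .$$
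The first equality holds because $r\to-$ preserves infima. The second is (5) when $r>q$. When $r<q$, some $s_\lambda$ exceeds $r$, so both sides equal $1$.

The function $r\mapsto\liminf_\lambda(r\to q_\lambda)$ is nonincreasing, and $[0,p)$ has no largest element. So omitting $r=q$ does not change the infimum in (3.1), which therefore equals
$$\inf_{r<p,\ r\ne q}(r\to q)=p\to q.\qquad\square$$

**Proof of (5)⇒(6).** Let $A$ be complete and $\varphi\in\mathcal PA$. For each finite set $F$, possibly empty, of pairs $(r,x)$ with $0\le r<\varphi(x)$, put
$$d_F=\bigvee_{(r,x)\in F}r\otimes x .$$
If $F\subseteq G$, then $A(d_F,d_G)\ge A(d_G,d_G)=1$ by (2.3). So $(d_F)$ is an increasing net, and
$$L\varphi:=\sup_F\,\mathsf yd_F\in\mathcal CA .$$

Let $\psi=\liminf_\lambda A(-,z_\lambda)$ be any element of $\mathcal CA$. Since $\liminf$ commutes with finite minima,
$$
\begin{aligned}
\mathcal CA(L\varphi,\psi)
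&=\inf_F\ \psi(d_F) &&\text{by (2.2)}\\
&=\inf_F\ \liminf_\lambda\ \min_{(r,x)\in F}\big(r\to A(x,z_\lambda)\big) &&\text{by (2.3)}\\
&=\inf_x\ \inf_{r<\varphi(x)}\ \liminf_\lambda\big(r\to A(x,z_\lambda)\big)\\
&=\inf_x\,\big(\varphi(x)\to\psi(x)\big)=\mathcal PA(\varphi,\psi) &&\text{by (3.1).}
\end{aligned}
$$
Hence $L$ is left adjoint to the inclusion. $\square$

## 4. The remaining implications

We prove (6)⇒(1)⇒(2)⇒(3)⇒(4)⇒(5), and then (6)⇒(7)⇒(2).

**(6)⇒(1).** Let $A$ be completely distributive, with $t\dashv\sup_A\colon\mathcal PA\to A$. Then $A$ is separated and complete, so (6) provides $L$. The restriction of $\sup_A$ to $\mathcal CA$ is left adjoint to $\mathsf y\colon A\to\mathcal CA$. It has the left adjoint $Lt$, because for $\psi\in\mathcal CA$,
$$\mathcal CA(Ltx,\psi)=\mathcal PA(tx,\psi)=A(x,{\sup}_A\psi).$$

**(1)⇒(2).** A weight $\varphi$ of $V$ satisfies $\varphi(x)\mathbin{\&}x\le\varphi(1)$, with equality at $x=1$. Hence
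$$\mathcal PV(\varphi,\mathsf yq)=\Big(\sup_x\varphi(x)\mathbin{\&}x\Big)\to q=\varphi(1)\to q .$$
So the separated category $V$ is complete, with $\sup_V\varphi=\varphi(1)=\mathcal PV(\mathsf y1,\varphi)$.

Now let $\mathcal T$ be $\mathcal P$ or $\mathcal C$. *If $\mathcal TV$ is complete, then $\sup_V\colon\mathcal TV\to V$ has a left adjoint.* Indeed, forming $p\otimes\mathsf y1$ in $\mathcal TV$, we get from (2.3)
$$\mathcal TV(p\otimes\mathsf y1,\varphi)=p\to\varphi(1)=V(p,{\sup}_V\varphi). \tag{4.1}$$
The case $\mathcal T=\mathcal P$ shows that $V$ is completely distributive. By (1), it is continuous.

**(2)⇒(3).** Let $t\dashv\sup_V\colon\mathcal CV\to V$. Take a summand $[a,b]$ with $a>0$, and fix $p\in(a,b)$. The weight $\psi=\sup_{s<a}\mathsf ys$ comes from an increasing net, so it lies in $\mathcal CV$. By (2.1), $\psi(1)=\psi(a)=a$.

Write $t(p)=\liminf_\lambda V(-,q_\lambda)$. The adjunction gives
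$$a<p\le{\sup}_V\,t(p)=t(p)(1)=\liminf_\lambda q_\lambda .$$
So eventually $q_\lambda>a$, and hence $t(p)(a)=1$. Therefore
$$p\to a=V(p,{\sup}_V\psi)=\mathcal CV(t(p),\psi)\le t(p)(a)\to\psi(a)=a .$$
In a Łukasiewicz summand, $r=h^{-1}(1-h(p))$ would satisfy $r>a$ and $p\mathbin{\&}r=a$, giving $p\to a>a$. So the summand is of product type.

**(3)⇒(4).** On the open set $\{p<q\}$ we have $p\to q=1$. The set $\{q<p\}$ is covered by the open rectangles
$$R_c=\{(p,q):q<c<p\},\qquad 0<c<1,$$
so it suffices to prove continuity on each $R_c$. If $c$ is idempotent, then $p\to q=q$ on $R_c$ by (2.1).

Otherwise let $[a,b]$ be the summand containing $c$. Consider $(p,q)\in R_c$ with $q\ge a$, and put $p'=\min(p,b)$. By (2.1), $p\to q=p'\to q$. This number lies in $[a,b]$, since $p'\mathbin{\&}a=a\le q<p'=p'\mathbin{\&}b$. So it can be computed inside the summand:
$$h(p\to q)=\begin{cases}h(q)/h(p')&\text{in the product case,}\\ 1-h(p')+h(q)&\text{in the Łukasiewicz case.}\end{cases}$$
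Thus $\to$ is continuous on $R_c\cap\{q\ge a\}$, which is all of $R_c$ if $a=0$.

If $a>0$, then (3) puts us in the product case, and the formula gives $p\to a=a$. Together with (2.1), this shows that $p\to q=q$ on $R_c\cap\{q\le a\}$. So $\to$ is continuous on two relatively closed sets that cover $R_c$, and hence on $R_c$.

**(4)⇒(5).** On $[0,p)$ the map $p\to-$ is monotone and continuous, hence Scott continuous.

**(6)⇒(7).** Let $A\in\mathbf{Inf}$. For weights $\varphi_i\in\mathcal CA$, the element $L(\sup_i r_i\mathbin{\&}\varphi_i)$ satisfies (2.3) in $\mathcal CA$, by the adjunction and (2.2). So $\mathcal CA\in\mathbf{Inf}$.

For any functor $g\colon B\to B'$, (2.2) gives
$$\mathcal CB'(\mathcal Cg(\psi),\varphi)=\mathcal PB(\psi,\varphi\circ g). \tag{4.2}$$
We check that the maps of the monad lie in $\mathbf{Inf}$.

- The unit $\mathsf y\colon A\to\mathcal CA$ is right adjoint to $\sup_A$.
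- The multiplication $m(\Phi)=\Phi\circ\mathsf y$ is right adjoint to $\mathcal C\mathsf y$, by (4.2).
- If $f\colon A\to B$ has a left adjoint $g$, then $\mathcal Cf(\varphi)(z)=\sup_x\varphi(x)\mathbin{\&}A(gz,x)=\varphi(gz)$. So $\mathcal Cf$ is right adjoint to $\mathcal Cg$, by (4.2).

Hence $\mathcal C$ restricts to a monad on $\mathbf{Inf}$.

**(7)⇒(2).** Since $V\in\mathbf{Inf}$, condition (7) makes $\mathcal CV$ complete. By (4.1) with $\mathcal T=\mathcal C$, the category $V$ is continuous.

This completes the proof of Theorem 1. $\blacksquare$

## 5. Beyond t-norms

Let $Q$ be a commutative quantale whose unit $1$ is its top element and whose underlying lattice is continuous [2]. Write $\ll$ for its way-below relation. The categorical definitions and facts of Section 2 hold over $Q$, with $V=(Q,\to)$. In particular, [7, Theorem 6.5] is proved in this generality.

**Theorem 3.** *Over such a $Q$, conditions (1), (2), (6) and (7) are equivalent. They hold if and only if, for every $p\in Q$ and every net $(q_\lambda)$ in $Q$,*
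$$\inf_{r\ll p}\ \liminf_\lambda\,(r\to q_\lambda)=p\to\liminf_\lambda q_\lambda. \tag{5.1}$$

The necessity of (5.1) can also be read off from the way-below characterization in [8, §4]. I have not seen its sufficiency stated before.

*Proof.* The proofs of (6)⇒(1)⇒(2) and (6)⇒(7)⇒(2) apply unchanged.

The computation in Section 3 proves (5.1)⇒(6) once $r<\varphi(x)$ is replaced by $r\ll\varphi(x)$. Here $\liminf$ commutes with finite meets because, in a continuous lattice, finite meets distribute over directed joins.

Finally assume (2), with $t\dashv\sup_V$. Given $p$ and $(q_\lambda)$, put $s_\lambda=\inf_{\mu\ge\lambda}q_\mu$ and $q=\sup_\lambda s_\lambda$. The net $(s_\lambda)$ is increasing, so $\psi=\sup_\lambda\mathsf ys_\lambda$ lies in $\mathcal CV$. It satisfies $\psi(r)=\liminf_\lambda(r\to q_\lambda)$ and $\psi(1)=q$.

Write $t(p)=\liminf_\nu V(-,u_\nu)$. As before, $p\le t(p)(1)=\liminf_\nu u_\nu$. If $r\ll p$, then eventually $r\le u_\nu$, so $t(p)(r)=1$. Using this and $\psi(r)\mathbin{\&}r\le\psi(1)$, we obtain
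$$p\to q=\mathcal CV(t(p),\psi)\le\psi(r)\le r\to q .$$
Since $p$ is the join of all $r\ll p$, taking the infimum over these $r$ gives (5.1). $\blacksquare$
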